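\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathtools,hyperref}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
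\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem*{teo*}{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\title[Invariant Spaces without Decency Assumptions]{Invariant Spaces of Holomorphic Functions on Siegel Domains without Decency Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calzi and Peloso described, up to dense subspaces, the strongly decent semi-Hilbert spaces of holomorphic functions on the Siegel upper half-space in $\C^{n+1}$ on which the affine group acts boundedly through the weighted representation $U_s$, $s\in\R$. For $n\ge1$ we determine these spaces exactly, with no decency or continuity assumption: we only require that the null space of the seminorm be closed. For $n=0$ the same list gives all the decent spaces, and we show that decency cannot be dropped. The list contains spaces which are not strongly decent.

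For the full group of biholomorphisms, and for the affine group of any irreducible symmetric Siegel domain of higher rank, we prove that a closed null space implies strong decency. We also settle the questions of Calzi and Peloso on invariant algebraic complements.
\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be the unit disc, and let its M\"obius group act on $\Hol(\D)$ by composition. Two classical theorems single out a function space by means of this action. Rubel and Timoney~\cite{RT} proved that the Bloch space is the largest invariant space, and Arazy and Fisher~\cite{AF} characterized the Dirichlet space among the invariant semi-Hilbert spaces. Both theorems assume some link between the seminorm of the space and the topology of compact convergence. So do their later versions, such as those in~\cite{AFP,AF2,AM,CHZ}.

To discuss these assumptions, let us agree that a \emph{semi-Banach} (or \emph{semi-Hilbert}) \emph{space of holomorphic functions} on a domain $D$ is a vector subspace $H$ of $\Hol(D)$ with a complete (hilbertian) seminorm, and nothing more. We write $N_H=\{f\in H\colon\norm f_H=0\}$ for its null space, set $\widehat H=H/N_H$, and call $H$ non-trivial if $H\ne N_H$. Consider the continuous linear functionals on $\Hol(D)$ whose restrictions to $H$ are continuous. Following~\cite{RT,CP}, the space $H$ is called:
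\begin{enumerate}
\item \emph{decent}, if one of these restrictions is non-zero;
\item \emph{strongly decent}, if these restrictions are weak$^*$ dense in $H'$;
\item \emph{saturated}, if it contains the common kernel of these functionals.
\end{enumerate}
Conditions (2) and (3) together say that $N_H$ is closed in $\Hol(D)$ \emph{and} that the mapping $H\to\Hol(D)/N_H$ is continuous.

Calzi and Peloso~\cite{CP} studied the Siegel upper half-space
\[
\Uc=\Uc_{n+1}=\{(\zeta,z)\in\C^n\times\C\colon \Im z>\abs\zeta^2\},
\]
which is the half-plane $\C_+$ when $n=0$, and the representations
\[
U_s(\phi)f=(f\circ\phi^{-1})\,\abs{J\phi^{-1}}^{s/(n+2)}\qquad(s\in\R)
\]
of its group $\Aff$ of affine automorphisms. For $t\ge0$, let $\Ac_t$ be the Hilbert space with reproducing kernel $\big(\frac{z-\overline{z'}}{2i}-\langle\zeta\vert\zeta'\rangle\big)^{-t}$, and set $\Ac_{s,k}=\{f\colon\partial_z^kf\in\Ac_{s+2k}\}$ when $s+2k\ge0$. By~\cite[Theorems 4.3 and 5.2]{CP}, a strongly decent semi-Hilbert space on which $U_s$ is bounded is a dense subspace of some $\Ac_{s,k}$, apart from certain cases in which $\widehat H$ has finite dimension. For $n=0$, strong decency may be replaced there by decency and a condition on the monomial $z^{-s/2}$. Calzi~\cite{C} then treated affine invariance on symmetric tube domains, and M\"obius invariance on all irreducible symmetric domains, again for strongly decent spaces.

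Several questions were left open. Is decency enough, even on $\C_+$ (cf.~\cite[Section 4]{CP} and~\cite[Section 1]{C})? Which dense subspaces actually occur? In particular, do the constants have an invariant algebraic complement in the Dirichlet space? As observed in~\cite[Section 4]{CP}, for the M\"obius group this last possibility is not excluded by the proof in~\cite{AF}.

In this paper we answer these questions, and show that for $n\ge1$ no form of decency is needed. Give degree $1$ to $\zeta$ and degree $2$ to $z$, and let $\Qc_d$ be the space of homogeneous polynomials of degree $d$. In Section~\ref{sec:model} we define, by a Fourier--Laplace integral, a space $\Dc_s$ whose null space is the space $\Qc_{\le-s}$ of polynomials of degree $\le -s$. It equals $\Ac_s$ for $s>0$, and is the Dirichlet space for $s=0$. Our main result, which is stated in full in Theorems~\ref{teo:main} and~\ref{teo:counter}, reads as follows.

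\begin{teo*}
Take $n\ge1$, $s\in\R$, and a non-trivial semi-Hilbert space $H$ of holomorphic functions on $\Uc$ whose null space $N$ is closed in $\Hol(\Uc)$. Assume that $U_s$ induces a bounded representation of $\Aff$ in $H$.

If $s\notin-\N$, then $H=N+\Dc_s$, with a seminorm equivalent to that of $\Dc_s$. If $s\in-\N$, then there is a subspace $E$ of $\Qc_{-s}$ such that either $H=N+E$, or
\[
H=N+\{f\in\Dc_s\colon\Lambda f\in E\},\qquad \norm f_H\asymp\norm f_{\Dc_s}+\norm{\Lambda f}_H,
\]
for an equivariant projector $\Lambda\colon\Dc_s\to\Qc_{-s}$.

For $n=0$ the same holds if $H$ is decent. Without this assumption it fails for every $s$.
\end{teo*}

We also determine which $N$, $E$ and seminorms occur, and we show that equivariant projectors exist. Hence there are decent invariant spaces which are not strongly decent, and the constants do have $\Aff$-invariant complements in the Dirichlet space. The assumption on $N$ holds whenever $N$ has finite dimension, for instance for Hilbert spaces. For $n\ge1$ it cannot be replaced by decency (Remark~\ref{oss:null}).

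For the full group of biholomorphisms the exceptional spaces disappear. For every $n\ge0$, a non-trivial invariant semi-Hilbert space whose null space is not dense in $\Hol(\Uc)$ is \emph{equal} to one of the classical spaces (Theorem~\ref{teo:aut}). They also disappear in higher rank, where a closed null space implies strong decency, both for M\"obius invariance (Theorem~\ref{teo:circ}) and for affine invariance (Theorem~\ref{teo:rank}). Thus the classification results of~\cite{C} hold for all spaces with closed null space, and $\C_+$ is the only irreducible symmetric Siegel domain on which decency has to be assumed. We do not classify the affinely invariant spaces on the non-tube domains of higher rank.

Our methods come largely from the theory of automatic continuity. We use the separating space and a gliding hump argument of a classical kind (cf.~\cite{Sinclair}). The closest abstract results we know are those of Johnson~\cite{Johnson} on homomorphisms between Banach modules over abelian groups. We also use the argument by which Meisters and Schmidt~\cite{MS} proved the continuity of the translation-invariant functionals on $L^2(\T)$. Our projectors $\Lambda$ are akin to the discontinuous invariant functionals that exist on non-compact groups~\cite{Woodward}. Like those, and like our examples on $\C_+$, they are constructed with the axiom of choice. From~\cite{CP} we take the description of the closed invariant subspaces of $\Hol(\Uc)$ and of the invariant reproducing kernel Hilbert spaces.

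The paper is organized as follows. Section~\ref{sec:prel} collects notation and preliminary facts. In Section~\ref{sec:rot} we draw the consequences of invariance under a circle group. In Section~\ref{sec:model} we construct the spaces in our list, and in Section~\ref{sec:main} we prove that the list is complete. Section~\ref{sec:half} deals with the half-plane, and Section~\ref{sec:aut} with M\"obius invariance. Domains of higher rank are treated in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prel}

We let $0\in\N$. We denote by $\Pc^k$ the space of holomorphic polynomials of ordinary degree $<k$, and by $\Pc_k$ the space of those which are homogeneous of ordinary degree $k$.

\subsection{Groups of Automorphisms}
The Heisenberg group $\Hb_n$ consists of the mappings
\[
h_{\omega,x}(\zeta,z)=(\zeta+\omega,\,z+x+i\abs\omega^2+2i\langle\zeta\vert\omega\rangle)\qquad(\omega\in\C^n,\ x\in\R).
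\]
Set $\delta_R(\zeta,z)=(R\zeta,R^2z)$ for $R>0$, and let $U(n)$ act on the variable $\zeta$. Every $\phi\in\Aff$ can be written uniquely as $h\delta_RA$ with $h\in\Hb_n$ and $A\in U(n)$ (cf.~\cite[Lemma 2.1]{CP}), and then $U_s(\phi)f=R^{-s}f\circ\phi^{-1}$. It follows that
\begin{equation}\label{eq:inter}
\partial_z^mU_s(\phi)=U_{s+2m}(\phi)\partial_z^m.
\end{equation}
The mappings $h\delta_R$ form a solvable normal subgroup $G_T$. A subspace of $\Hol(\Uc)$ is simply called \emph{invariant} if it is invariant under $\Aff$. The universal covering group $\widetilde\Aut$ of $\Aut(\Uc)$ acts by $\widetilde U_s(\phi)f=(f\circ\phi^{-1})(J\phi^{-1})^{s/(n+2)}$. On affine mappings, $\widetilde U_s$ and $U_s$ differ by unimodular constants.

If a solvable group acts boundedly on a semi-Hilbert space, then averaging the scalar product with an invariant mean gives an equivalent invariant seminorm. No continuity is needed for this, since solvable groups are amenable as discrete groups.

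\subsection{Closed Invariant Subspaces}
Let $\Kc_m$ be the kernel of $\partial_z^m$ in $\Hol(\Uc)$. The following facts are contained in~\cite[Propositions 4.1 and 5.1, and Theorem 3.3]{CP}.

\begin{prop}\label{prop:known}
The following hold:
\begin{enumerate}
\item[(i)] the proper closed invariant subspaces of $\Hol(\Uc)$ are the $\Pc^k$ if $n=0$; if $n\ge1$, they are the closures of the spaces $\bigoplus_k\Pc_k(\C^n)\otimes\Pc^{h_k}(\C)$, where $h_0\in\N$ and $h_{k+1}\in\{h_k,(h_k-1)_+\}$; in particular, each of them lies in some $\Kc_m$;
\item[(ii)] the proper closed $\widetilde U_s$-invariant subspaces are $\{0\}$ and, if $s\in-\N$, $\Pc^{1-s}$;
\item[(iii)] if $t>0$, a non-zero Hilbert space which embeds continuously in $\Hol(\Uc)$, and on which $G_T$ acts isometrically through $U_t$, equals $\Ac_t$ with a proportional norm.
\end{enumerate}
\end{prop}

For $d\in\R$, let $\Qc_d$ be the span of the $\zeta^\alpha z^j$ with $\abs\alpha+2j=d$, so that $\Qc_d=\{0\}$ if $d\notin\N$. The sums $\Qc_{<d}$ and $\Qc_{\le d}$, defined in the obvious way, are invariant. For $\phi=h\delta_RA$ and $u\in\Qc_{-s}$, set $\sigma(\phi)u=u\circ A^{-1}$. Then $\sigma$ is a representation which is trivial on $G_T$, and
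\begin{equation}\label{eq:sigma}
U_s(\phi)u-\sigma(\phi)u\in\Qc_{<-s}\qquad(u\in\Qc_{-s}).
\end{equation}

Every $f\in\Kc_m$ is a polynomial in $z$ whose coefficients are entire functions of $\zeta$. It therefore has an expansion $f=\sum_d[f]_d$, with $[f]_d\in\Qc_d$, which converges locally uniformly on $\C^{n+1}$. Clearly $[U_s(\delta_2)f]_d=2^{-s-d}[f]_d$.

\begin{lem}\label{lem:graded}
Let $V\subseteq\Kc_m$ be closed and invariant. Then $f\in\Kc_m$ belongs to $V$ if and only if every $[f]_d$ does.
\end{lem}

\begin{proof}
Sufficiency is clear. Necessity follows by induction on $d$, since $R^{-d}\big(f-\sum_{d'<d}[f]_{d'}\big)\circ\delta_R\to[f]_d$ as $R\to0$.
\end{proof}

In the next lemma $T$ is not assumed to be continuous.

\begin{lem}\label{lem:dil}
Let $H$ be a semi-Banach space of holomorphic functions on $\Uc$, on which $U_s(\delta_2)$ is a surjective isometry. Let $T$ be a linear mapping of $H$ into a vector space which vanishes on $N_H$. If $TU_s(\delta_2)=2^{-s-d}T$ for some $d\ne-s$, then $T=0$.
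\end{lem}

\begin{proof}
The spectrum of $U_s(\delta_2)$ on $\widehat H$ lies in $\T$, so that $U_s(\delta_2)-2^{-s-d}I$ maps $\widehat H$ onto itself.
\end{proof}

\subsection{Decency and the Separating Space}

\begin{deff}
Let $H$ be a semi-Banach space of holomorphic functions on a domain $D$. Its \emph{separating space} $S_H$ is the set of limits in $\Hol(D)$ of sequences $(f_j)$ in $H$ such that $\norm{f_j}_H\to0$.
\end{deff}

This is a closed subspace of $\Hol(D)$ which contains $N_H$. It is preserved by every continuous endomorphism of $\Hol(D)$ which induces a continuous endomorphism of $H$. The first assertion below is standard (cf.~\cite{Sinclair}).

\begin{lem}\label{lem:sep}
For a closed subspace $V$ of $\Hol(D)$, the mapping $H\to\Hol(D)/V$ is continuous if and only if $S_H\subseteq V$. Consequently, $H$ is decent if and only if $H\not\subseteq S_H$, strongly decent if and only if $H\cap S_H=N_H$, and saturated if and only if $S_H\subseteq H$.
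\end{lem}

\begin{proof}
Necessity is clear. For sufficiency, it is enough to show that $\widehat H\to\Hol(D)/S_H$ has closed graph. Suppose that $\norm{f_j}_H\to0$ and $f_j-g_j\to f$ in $\Hol(D)$, with $g_j\in S_H$. Choose $g'_j\in H$ with $\norm{g'_j}_H\to0$ and $g_j-g'_j\to0$ in $\Hol(D)$. The sequence $(f_j-g'_j)$ then shows that $f\in S_H$.

In particular, an element of $\Hol(D)'$ is continuous on $H$ exactly when it vanishes on $S_H$. The other assertions follow from the Hahn--Banach theorem.
\end{proof}

\section{Rotation-Invariant Spaces}\label{sec:rot}

Let $D$ be a domain, and let $\gamma$ be a continuous homomorphism of $\T$ into the group of linear automorphisms of $D$. For $f\in\Hol(D)$ and $k\in\Z$, set
\[
\gamma_af=f\circ\gamma(a),\qquad\pi_kf=\int_\T a^{-k}\gamma_af\,\dd a.
\]
Then $\pi_k\gamma_a=a^k\pi_k$, the $\pi_k$ preserve every closed $\gamma$-invariant subspace, and the Fej\'er means of $\sum_k\pi_kf$ converge to $f$ in $\Hol(D)$. A priori, the $\pi_k$ need not preserve an invariant semi-Banach space, so we shall work with finite averages.

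\begin{lem}\label{lem:hump}
Let $H$ be a semi-Banach space of holomorphic functions on $D$, on which every $\gamma_a$ induces a continuous operator. Let $p$ be a continuous $\gamma$-invariant seminorm on $\Hol(D)$ which vanishes on $N_H$. Then $p$ vanishes on $\pi_k(S_H)$ for all but finitely many $k$.
\end{lem}

\begin{proof}
Suppose that the set $Z$ of exceptional $k$ is infinite. If a residue class has infinite intersection with $Z$, then it contains two disjoint residue classes, one of which meets $Z$ while the other has infinite intersection with $Z$. By induction, we find pairwise disjoint classes $k_j+m_j\Z$, $j\ge1$, with $k_j\in Z$ and $m_j\ge1$. Set
\[
P_j=\frac1{m_j}\sum_{a^{m_j}=1}a^{-k_j}\gamma_a.
\]
The operator $\pi_kP_j$ equals $\pi_k$ if $k\in k_j+m_j\Z$, and vanishes otherwise. Hence $P_j^2=P_j$ and $P_jP_l=0$ for $j\neq l$. Moreover, $P_j$ is continuous on both $H$ and $\Hol(D)$, and $p(P_jf)\le p(f)$.

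Choose $g_j\in\pi_{k_j}(S_H)\subseteq S_H$ with $p(g_j)>j$. Since $P_jg_j=g_j$, the definition of $S_H$ gives $f_j\in P_jH$ with $\norm{f_j}_H\le2^{-j}$ and $p(f_j)>j$. Let $f$ be a sum of the series $\sum_jf_j$ in $H$. Then $P_jf-f_j\in N_H$, so that $j<p(f_j)=p(P_jf)\le p(f)$ for every $j$. This is absurd.
\end{proof}

\begin{cor}\label{cor:proper}
Let $n\ge1$, and let $H$ be a semi-Banach space of holomorphic functions on $\Uc$ on which every $U_s(\phi)$, $\phi\in\Aff$, is continuous. If $N_H$ is not dense in $\Hol(\Uc)$, then $S_H\neq\Hol(\Uc)$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:known}, $N_H\subseteq\Kc_m$ for some $m$. Apply Lemma~\ref{lem:hump} with $\gamma(a)(\zeta,z)=(a\zeta,z)$ and $p(f)=\sup_{\abs\zeta\le1/2}\abs{\partial_z^mf(\zeta,i)}$. It shows that $\zeta_1^kz^m\notin S_H$ for large $k$.
\end{proof}

When $\gamma$ rotates all the variables, more is true.

\begin{teo}\label{teo:circ}
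Let $D$ be a circular domain containing $0$, and let $H$ be a semi-Hilbert space of holomorphic functions on $D$ whose null space is closed in $\Hol(D)$. Assume that the rotations $f\mapsto f(a\,\cdot\,)$, $a\in\T$, are uniformly bounded on $H$. Then $S_H=N_H$, that is, $H$ is strongly decent and saturated.
\end{teo}

In particular, every such \emph{Hilbert} space has a reproducing kernel. The theorem applies to the weighted M\"obius actions on any bounded symmetric domain in its circular realization.

\begin{proof}
Write $N=N_H$, and let $\gamma(a)$ be multiplication by $a$. We may assume that the $\gamma_a$ are isometries of $H$. Here $\pi_k=0$ for $k<0$, and $\pi_k$ has range $\Pc_k$ for $k\ge0$.

\textsc{Step I.} Take a closed ball $K\subseteq D$ centred at $0$, and set $p(f)=\inf_{u\in N}\sup_K\abs{f-u}$. If $f\in\Pc_k$, then $\sup_K\abs{f-\pi_ku}\le\sup_K\abs{f-u}$. Since $\pi_kN$ is a finite-dimensional subspace of $N$, for such $f$ the equality $p(f)=0$ forces $f\in N$. By Lemma~\ref{lem:hump}, there is $m$ such that $\pi_kS_H\subseteq N$ for $k\ge m$. Hence $S_H$ lies in the closed space $V=N+\Pc^m$.

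Let $X$ be the orthogonal complement in $\widehat H$ of the finite-dimensional space $(H\cap V)/N$. Consider the functionals $\ell\circ\pi_k$, where $k\ge m$ and $\ell\in\Pc_k'$ vanishes on $N\cap\Pc_k$. They are continuous on $X$ by Lemma~\ref{lem:sep}, and they separate its points. Each of them is represented by a vector in $X_k=\{x\in X\colon\gamma_ax=a^kx\text{ for all }a\}$. Thus $X$ is the Hilbert sum of the $X_k$, $k\ge m$.

\textsc{Step II.} We now argue as in~\cite{MS}. Fix $j<m$ and $x=\sum_kx_k\in X$, with $x_k\in X_k$. For $a\in\T^3$, set $w_k(a)=\sum_{l=1}^3\abs{a_l^k-a_l^j}^2$. The integral of $1/w_k$ over $\T^3$ is finite and does not depend on $k\ge m$. We may therefore choose $a$ so that all the $w_k(a)$ are positive and $\sum_k\norm{x_k}^2/w_k(a)<\infty$. Then
\[
y_l=\sum_k\frac{\overline{a_l^k-a_l^j}}{w_k(a)}\,x_k\in X\qquad\text{and}\qquad x=\sum_{l=1}^3(\gamma_{a_l}-a_l^jI)y_l.
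\]
So the linear mapping $\widehat H\to\Hol(D)/N$ induced by $\pi_j$ vanishes on $X$. Since $X$ is closed and has finite codimension, this mapping is continuous. Hence $\pi_jS_H\subseteq N$ also for $j<m$, and $S_H=N$.
\end{proof}

\section{The Model Spaces}\label{sec:model}

\subsection{The Spaces $\Dc_s$}
Let $\Lc_s$ be the Hilbert space of the families $F=(F_\alpha)_{\alpha\in\N^n}$ of measurable functions on $(0,\infty)$ such that
\[
\norm F^2=\sum_\alpha\frac{\alpha!}{2^{\abs\alpha}}\int_0^\infty\abs{F_\alpha(\lambda)}^2\lambda^{1-s-\abs\alpha}\,\dd\lambda<\infty.
\]
If we write $F(\zeta,\lambda)=\sum_\alpha F_\alpha(\lambda)\zeta^\alpha$, then
\begin{equation}\label{eq:fock}
\norm F^2=\int_0^\infty\Big(\frac{2\lambda}\pi\Big)^n\int_{\C^n}\abs{F(\zeta,\lambda)}^2\ee^{-2\lambda\abs\zeta^2}\,\dd\zeta\;\lambda^{1-s}\,\dd\lambda.
\end{equation}
Define
\[
\Ec_sF(\zeta,z)=\sum_\alpha\zeta^\alpha\int_0^\infty F_\alpha(\lambda)e_\alpha(\lambda,z)\,\dd\lambda,
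\]
where
\[
e_\alpha(\lambda,z)=\ee^{i\lambda z}-\chi_{(0,1)}(\lambda)\sum_{j\colon\abs\alpha+2j\le-s}\frac{(i\lambda z)^j}{j!}.
\]
For $s>0$ this is the usual Paley--Wiener representation (cf.~\cite{VR,AMPS}). The subtraction of Taylor polynomials is familiar from the realizations of homogeneous Besov spaces (cf.~\cite{Bourdaud}).

\begin{deff}
We set $\Dc_s=\Ec_s\Lc_s+\Qc_{\le-s}$, with the seminorm $\norm{\Ec_sF+u}_{\Dc_s}=\norm F$. We denote by $\Dc_s^c$ the space of the functions $\int_0^\infty F(\zeta,\lambda)\ee^{i\lambda z}\,\dd\lambda$, where $F\in\Lc_s$ vanishes for $\lambda$ outside a compact subset of $(0,\infty)$.
\end{deff}

Such a function differs from $\Ec_sF$ by an element of $\Qc_{\le-s}$, so that $\Dc_s^c$ is a dense subspace of $\Dc_s$.

\begin{prop}\label{prop:D}
The space $\Dc_s$ is a well-defined semi-Hilbert space with null space $\Qc_{\le-s}$, and the following hold:
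\begin{enumerate}
\item[(i)] the mapping $\Dc_s\to\Hol(\Uc)/\Qc_{\le-s}$ is continuous;
\item[(ii)] if $m\in\N$ and $s+2m>0$, then $\partial_z^m$ induces a multiple of an isometry of $\widehat\Dc_s$ onto $\Ac_{s+2m}$; in particular, $\Dc_s\cap\Kc_m=\Qc_{\le-s}$;
\item[(iii)] $U_s$ induces an isometric representation of $\Aff$ in $\Dc_s$, which preserves $\Dc_s^c$;
\item[(iv)] if $f\in\Dc_s$ and $\abs\alpha+2j<-s$, then $\partial_\zeta^\alpha\partial_z^jf(0,\,\cdot\,)$ extends continuously to $\overline{\C_+}$.
\end{enumerate}
\end{prop}

\begin{proof}
The functional $F\mapsto\Ec_sF(\zeta,z)$ has squared norm
\[
\kappa_s(\zeta,z)=\sum_\alpha\frac{2^{\abs\alpha}\abs{\zeta^\alpha}^2}{\alpha!}\int_0^\infty\abs{e_\alpha(\lambda,z)}^2\lambda^{s+\abs\alpha-1}\,\dd\lambda.
\]
Each integral is locally bounded in $z\in\C_+$, since $e_\alpha=O(\lambda^j)$ as $\lambda\to0$, where $j$ is the least element of $\N$ with $s+\abs\alpha+2j>0$. For $k>-s$, the terms with $\abs\alpha=k$ add up to
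\[
\frac{\Gamma(s+k)}{k!}\,(2\abs\zeta^2)^k\,(2\Im z)^{-s-k}.
\]
Hence $\kappa_s$ is locally bounded on $\Uc$, and $\Ec_s$ maps $\Lc_s$ continuously into $\Hol(\Uc)$.

For $t>0$ we get $\kappa_t=2^{-t}\Gamma(t)(\Im z-\abs\zeta^2)^{-t}$, and $\Ec_t$ is one-to-one because the Laplace transform is. A reproducing kernel is determined by its values on the diagonal, so $\Ec_t$ is a multiple of an isometry onto $\Ac_t$. If $s+2m>0$, then $\partial_z^m$ vanishes on $\Qc_{\le-s}$ and $\partial_z^m\Ec_sF=\Ec_{s+2m}((i\lambda)^mF)$. Since $F\mapsto(i\lambda)^mF$ is an isometry of $\Lc_s$ onto $\Lc_{s+2m}$, the sum which defines $\Dc_s$ is direct, and (i) and (ii) follow.

(iii) Let $f\in\Dc_s^c$ correspond to $F$. Then $f\circ h_{\omega,x}$ and $R^sf\circ(\delta_RA)$ correspond to
\[
\ee^{\lambda(ix-\abs\omega^2-2\langle\zeta\vert\omega\rangle)}F(\zeta+\omega,\lambda)\qquad\text{and}\qquad R^{s-2}F(RA\zeta,\lambda/R^2).
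\]
Both have the same norm as $F$, by~\eqref{eq:fock}. The assertion extends to $\Dc_s$ by density, completeness, and (i).

(iv) We have $\partial_\zeta^\alpha\partial_z^j\Ec_sF(0,z)=\alpha!\int_0^\infty F_\alpha\,\partial_z^je_\alpha\,\dd\lambda$. The integral over $(0,1)$ is an entire function of $z$. The function $\lambda^jF_\alpha$ is integrable on $(1,\infty)$ by the Cauchy--Schwarz inequality, since $s+\abs\alpha+2j<0$.
\end{proof}

\subsection{Equivariant Projectors}

\begin{deff}
An \emph{equivariant projector} is a linear mapping $\Lambda\colon\Dc_s\to\Qc_{-s}$ which is the identity on $\Qc_{-s}$ and satisfies $\Lambda U_s(\phi)=\sigma(\phi)\Lambda$ for every $\phi\in\Aff$.
\end{deff}

Unless $\Qc_{-s}=\{0\}$, such a mapping is discontinuous, since it does not vanish on the null space of $\Dc_s$.

\begin{prop}\label{prop:proj}
Equivariant projectors exist for every $s$. Each of them vanishes on $\Qc_{<-s}$ and on $\Dc_s^c$.
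\end{prop}

\begin{proof}
For $R\ge1$, define $\Lambda_R\colon\Hol(\Uc)\to\Qc_{-s}$ by
\[
\Lambda_Rf=\sum_{\abs\alpha+2j=-s}\partial_\zeta^\alpha\partial_z^jf(0,iR^2)\,\frac{\zeta^\alpha z^j}{\alpha!\,j!}.
\]
Then $\Lambda_R=\Lambda_1U_s(\delta_R^{-1})$, and $\Lambda_Ru=[u]_{-s}$ for $u\in\Qc_{\le-s}$. Fix $\phi\in\Aff$. The elements $\phi_R=\delta_R^{-1}\phi\delta_R$, $R\ge1$, stay in a compact subset of $\Aff$, and $\sigma(\phi_R)=\sigma(\phi)$. Consider
\[
T_R\coloneqq\Lambda_RU_s(\phi)-\sigma(\phi)\Lambda_R=\big[\Lambda_1U_s(\phi_R)-\sigma(\phi_R)\Lambda_1\big]U_s(\delta_R^{-1}).
\]
The operators in brackets are equicontinuous on $\Hol(\Uc)$, and vanish on $\Qc_{\le-s}$ by~\eqref{eq:sigma}. By (i) and (iii) of Proposition~\ref{prop:D}, the $T_R$ are therefore equicontinuous on $\Dc_s$. As $R\to\infty$, $\Lambda_R\to0$ pointwise on the dense invariant subspace $\Dc_s^c$. Hence $T_Rf\to0$ for every $f\in\Dc_s$.

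Now extend the limit of convergent sequences to a linear functional on the space of \emph{all} complex sequences. Apply it to each coefficient of $(\Lambda_Rf)_{R=1,2,\dots}$, and call the resulting polynomial $\Lambda f$. By the above, $\Lambda$ is an equivariant projector.

Finally, let $\Lambda$ be any equivariant projector. It vanishes on $\Qc_d$ for $d<-s$, since $U_s(\delta_2)=2^{-s-d}I$ there. If $f\in\Dc_s^c$ corresponds to $F$ and $x>0$ is small, then $F/(\ee^{i\lambda x}-1)$ defines $g\in\Dc_s^c$ with $f=g\circ h_{0,x}-g$. Thus $\Lambda f=0$.
\end{proof}

\subsection{Spaces of Types I and II}

\begin{deff}\label{def:types}
Let $N$ be a proper closed invariant subspace of $\Hol(\Uc)$, and set $E_0=N\cap\Qc_{-s}$. Let $E$ be a $U(n)$-invariant space with $E_0\subseteq E\subseteq\Qc_{-s}$, and let $q$ be a $U(n)$-invariant hilbertian seminorm on $E$ with null space $E_0$.
\begin{enumerate}
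\item[(I)] Assume that $E\ne E_0$ and that $N+E$ is invariant. The space $N+E$, with the seminorm $\norm{u+f}=q(f)$ for $u\in N$ and $f\in E$, is said to be of \emph{type I}.
\item[(II)] Assume that $\Qc_{<-s}\subseteq N$, and take $c>0$ and an equivariant projector $\Lambda$. The space $N+\Lambda^{-1}(E)$, with the seminorm given by
\[
\norm{u+f}^2=c\norm f_{\Dc_s}^2+q(\Lambda f)^2\qquad(u\in N,\ f\in\Lambda^{-1}(E)),
\]
is said to be of \emph{type II}.
\end{enumerate}
\end{deff}

The possible $N$ are listed in Proposition~\ref{prop:known}. If $\Qc_{-s}\subseteq N$, as always happens for $s\notin-\N$, then type I does not occur, and type II is just $N+\Dc_s$.

\begin{prop}\label{prop:types}
A space $H$ of type I or II is a well-defined decent semi-Hilbert space with null space $N$, on which $U_s$ is isometric. For type I, $S_H=N$. For type II, $S_H=N+\Qc_{-s}$; in this case $H$ is strongly decent if and only if $E=E_0$, and saturated if and only if $E=\Qc_{-s}$.
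\end{prop}

\begin{proof}
Lemma~\ref{lem:graded} gives $(N+E)\cap\Qc_{<-s}\subseteq N$. Hence, if $N+E$ is invariant,~\eqref{eq:sigma} shows that
\begin{equation}\label{eq:fixed}
U_s(\phi)f-\sigma(\phi)f\in N\qquad(f\in E,\ \phi\in\Aff).
\end{equation}
The assertions on type I follow, since $\widehat H$ has finite dimension.

Consider type II. By Proposition~\ref{prop:D}~(ii), $N\cap\Dc_s=\Qc_{<-s}+E_0$, and this is the kernel of the surjection
\[
\Lambda^{-1}(E)\ni f\mapsto(f+\Qc_{\le-s},\,\Lambda f+E_0)\in\widehat\Dc_s\oplus(E/E_0).
\]
So the seminorm is well defined, complete and invariant, and its null space is $N$. Proposition~\ref{prop:D}~(i) gives $S_H\subseteq N+\Qc_{-s}$. Since $\Dc_s^c\subseteq\ker\Lambda\subseteq H$, it follows that $H$ is decent. For $\abs\alpha+2j=-s$, set
\[
f_k(\zeta,z)=\frac{\zeta^\alpha}k\int_{\ee^{-2k}}^{\ee^{-k}}\ee^{i\lambda z}\lambda^{-j-1}\,\dd\lambda.
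\]
Then $f_k\in\Dc_s^c$ and $\norm{f_k}_H^2=c\,\alpha!\,2^{-\abs\alpha}/k\to0$. Expanding the exponential, we find $u_k\in\Qc_{<-s}\subseteq N$ such that $f_k-u_k\to\zeta^\alpha(iz)^j/j!$ in $\Hol(\Uc)$. Thus $S_H=N+\Qc_{-s}$ and $H\cap S_H=N+E$. We conclude by Lemma~\ref{lem:sep}.
\end{proof}

\section{Affinely Invariant Spaces}\label{sec:main}

\begin{teo}\label{teo:main}
Take $s\in\R$, and let $H$ be a non-trivial semi-Hilbert space of holomorphic functions on $\Uc$ in which $U_s$ induces a bounded (resp.\ isometric) representation of $\Aff$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $n\ge1$ and $N_H$ is closed in $\Hol(\Uc)$;
\item[(b)] $n=0$ and $H$ is decent.
\end{enumerate}
Then $H$ is a space of type I or II, with an equivalent (resp.\ the same) seminorm. Conversely, every space of type I or II satisfies these assumptions.
\end{teo}

If $H$ is strongly decent and $\overline N$ is the closure of $N_H$ in $\Hol(\Uc)$, then $H\cap\overline N=N_H$. The theorem then applies to $H+\overline N$, with the seminorm extended by $0$ on $\overline N$, and $H$ is dense in this space. So all the spaces considered in~\cite[Theorems 4.3 and 5.2]{CP} are covered.

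\begin{proof}
The converse is Proposition~\ref{prop:types}. Write $N=N_H$. We have $S_H\ne\Hol(\Uc)$, by Corollary~\ref{cor:proper} in case (a) and by Lemma~\ref{lem:sep} in case (b). By Proposition~\ref{prop:known}, there is $m$ such that $s+2m>0$ and $N\subseteq S_H\subseteq\Kc_m$. In particular, $\partial_z^m\colon H\to\Hol(\Uc)$ is continuous. In case (b), $N$ has finite dimension, so $N$ is closed in both cases. After averaging, we may assume that $G_T$ acts isometrically on $H$.

\textsc{Step I.} The space $H_0=H\cap\Kc_m$ is invariant and closed in $H$. By Lemma~\ref{lem:graded}, the mapping $H_0\ni f\mapsto[f]_d+N\in\Hol(\Uc)/N$ vanishes on $N$. By Lemma~\ref{lem:dil}, it is zero for $d\ne-s$. Hence $f-[f]_{-s}\in N$ for every $f\in H_0$, that is,
\[
H_0=N+E,\qquad\text{where }E=H\cap\Qc_{-s}.
\]
Let $q^2$ be the average of $\norm{\,\cdot\,}_H^2$ over $U(n)$ on the finite-dimensional space $E$. Then $q$ is equivalent (resp.\ equal) to $\norm{\,\cdot\,}_H$ on $E$. If $H=H_0$, we have a space of type I. From now on, assume that $H\ne H_0$.

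\textsc{Step II.} Let $H_1$ be the orthogonal of $H_0$ in $H$. It is $G_T$-invariant, $H=H_0+H_1$, and $H_0\cap H_1=N$. By~\eqref{eq:inter} and Proposition~\ref{prop:known}~(iii), $\partial_z^m$ induces a multiple of an isometry of $H_1/N$ onto $\Ac_{s+2m}$.

We claim that $H_1$ is invariant under all of $\Aff$. An $\Hb_n$-invariant holomorphic function is constant, so no non-zero function is fixed by $U_{s+2m}(G_T)$. Together with~\eqref{eq:fixed}, this shows that $H_0/N$ is the space of $G_T$-fixed vectors of $\widehat H$. Therefore $H_1$ is the closed span in $H$ of the $U_s(\phi)f-f$, for $\phi\in G_T$ and $f\in H$. The claim follows, since $G_T$ is normal.

By Proposition~\ref{prop:D}~(ii), for every $f\in H_1$ there is $f^\sharp\in\Dc_s$, unique modulo $\Qc_{\le-s}$, such that $f-f^\sharp\in\Kc_m$. Every element of $\Dc_s$ arises in this way, and there is $c>0$ such that
\begin{equation}\label{eq:norm}
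\norm f_H^2=c\norm{f^\sharp}_{\Dc_s}^2\qquad(f\in H_1).
\end{equation}
Set $V=N+\Qc_{\le-s}$. The linear mapping $H_1\ni f\mapsto[f-f^\sharp]_d+V$ is well defined and vanishes on $N$. It is trivially zero for $d\le-s$. For $d>-s$ it is zero by Lemma~\ref{lem:dil}, since we may take $(U_s(\delta_2)f)^\sharp=U_s(\delta_2)f^\sharp$. Thus $f-f^\sharp\in V$ for every $f\in H_1$, so that
\begin{equation}\label{eq:sum}
H\subseteq H_1+\Qc_{\le-s}=\Dc_s+N.
\end{equation}

\textsc{Step III.} We show that $\Qc_{<-s}\subseteq N$. Otherwise, there are $d<-s$ and a non-zero operator
\[
P=\sum_{\abs\alpha+2j=d}c_\alpha\partial_\zeta^\alpha\partial_z^j
\]
which vanishes on $N\cap\Qc_d$. By~\eqref{eq:sum} and Proposition~\ref{prop:D}~(iv), $Pf(0,\,\cdot\,)$ extends continuously to $\overline{\C_+}$ for every $f\in H$. The functional $T\colon f\mapsto Pf(0,0)$ vanishes on $N$, since there $Tf=P[f]_d$ and $[f]_d\in N$. It also satisfies $TU_s(\delta_2)=2^{-s-d}T$. By Lemma~\ref{lem:dil}, $T=0$.

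Since $H$ is invariant under real translations in $z$, the function $Pf(0,\,\cdot\,)$ vanishes on $\R$, hence on $\C_+$, for every $f\in H$. Differentiating $m$ times, we get $Pg(0,\,\cdot\,)=0$ for every $g\in\Ac_{s+2m}$. This fails for $g=\zeta^\alpha\int_1^2\ee^{i\lambda z}\,\dd\lambda$ when $c_\alpha\ne0$.

\textsc{Step IV.} Since $\Qc_{-s}\subseteq\Kc_m$, we have $H_1\cap\Qc_{-s}=N\cap\Qc_{-s}\eqqcolon E_0$. Let $E'$ be a $U(n)$-invariant complement of $E_0$ in $\Qc_{-s}$. By~\eqref{eq:sum} and \textsc{step III},
\[
\Dc_s+N=H_1\oplus E'.
\]
Let $\Lambda'$ be the corresponding projector onto $E'$. Since $H_1$ is invariant and contains $\Qc_{<-s}$,~\eqref{eq:sigma} gives $\Lambda'U_s(\phi)=\sigma(\phi)\Lambda'$. Take an equivariant projector $\Lambda''$ (Proposition~\ref{prop:proj}), and set $\Lambda=\Lambda'+(I-\Lambda')\Lambda''$ on $\Dc_s$. Then $\Lambda$ is an equivariant projector, and $\Lambda-\Lambda'$ takes values in $E_0$. Therefore
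\[
H=H_1+E=\Lambda'^{-1}(E)=N+\Lambda^{-1}(E).
\]
If $f\in\Lambda^{-1}(E)$, then $f-\Lambda f\in H_1$ and $\Lambda f\in H_0$. By~\eqref{eq:norm}, $\norm f_H^2=c\norm f_{\Dc_s}^2+\norm{\Lambda f}_H^2$. Thus $H$ is of type II.
\end{proof}

Taking $N=\{0\}$, we get the following result.

\begin{cor}
Let $n\ge1$, and let $H$ be a non-zero vector subspace of $\Hol(\Uc)$ with a complete hilbertian norm for which $U_s$ is bounded. Then $s\ge0$. If $s>0$, then $H=\Ac_s$ with an equivalent norm. If $s=0$, then $H$ is the space of constants, the kernel of an equivariant projector, or $\Dc_0$, with a norm equivalent to one of those of Definition~\ref{def:types}.
\end{cor}

\begin{oss}\label{oss:null}
In case (a), the assumption on $N_H$ cannot be replaced by decency. The $U_s$-orbit of $\exp(\zeta_1^3)$ consists of the functions $\abs{\nabla\ell}^{s}\exp(\ell^3)$, with $\ell$ a non-constant affine function of $\zeta$. Distinct elements of this orbit are linearly independent, because their exponents do not differ by constants. Give their span $H_*$ the seminorm equal to the modulus of the sum of the coefficients. For $s>0$, the orthogonal sum $H=\Ac_s\oplus H_*$ is a decent semi-Hilbert space on which $U_s$ is isometric. It is not even dense in a space of type I or II, since $\widehat H$ has a non-zero fixed vector.
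\end{oss}

\section{Invariant Spaces on the Half-Plane}\label{sec:half}

In this section $n=0$, so that $\Aff$ consists of the mappings $z\mapsto az+b$ with $a>0$ and $b\in\R$. We have $\Ac_{s,k}=\Dc_s+\Pc^k$ if $s+2k>0$, while $\Ac_{s,k}=\Pc^{k+1}$ is of type I if $s+2k=0$. Theorem~\ref{teo:main} therefore takes the following form.

\begin{cor}\label{cor:half}
Up to equivalence of seminorms, the decent semi-Hilbert spaces on $\C_+$ on which $U_s$ is bounded are the $\Ac_{s,k}$ with $s+2k\ge0$ and, when $s=-2j$ with $j\in\N$, the following:
\begin{enumerate}
\item[(i)] $\ker L$, with the seminorm of $\Ac_{s,j+1}$;
\item[(ii)] $\Ac_{s,j+1}$, with the seminorm $\big(\norm f_{\Ac_{s,j+1}}^2+\abs{Lf}^2\big)^{1/2}$.
\end{enumerate}
Here $L$ runs through the non-empty set of $U_s$-invariant linear functionals on $\Ac_{s,j+1}$ such that $L(z^j)=1$.
\end{cor}

The spaces (ii) show that the conclusion of~\cite[Theorem 4.3]{CP} does not follow from decency alone. Moreover, an invariant algebraic complement of $\Pc^k$ in $\Ac_{s,k}$, for $s+2k>0$, is a decent Hilbert space. Hence there is none for $s<0$, the only one is $\Ac_s$ for $s>0$, and for $s=0$ they are exactly the spaces (i). This answers the questions raised after~\cite[Theorem 4.3]{CP}.

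We now show that decency is really needed on $\C_+$.

\begin{teo}\label{teo:counter}
For every $s\in\R$ there is a semi-Hilbert space $H$ of holomorphic functions on $\C_+$ which is not decent, but is the image of $\Dc_s$ under an isometric linear bijection commuting with $U_s$. Its null space is $\Qc_{\le-s}$, and it is not contained in any $\Ac_{s,k}$.
\end{teo}

For $s>0$, $H$ is thus a separable Hilbert space in which $U_s$ induces a continuous unitary representation.

Let $\Rc$ be the complex group algebra of the abstract group $\Aff$, acting through $U_s$. We shall find an injective $\Rc$-module inside $\Hol(\C_+)$. For $M\ge1$, set
\[
\ell_M(z)=\Re z+M\Im z,\qquad\Gamma_M=\{z\colon\Im z\ge1/M,\ \ell_M(z)\ge0\}.
\]
The $\Gamma_M$ increase with $M$, and every compact subset of $\C_+$ lies in one of them. Define
\[
W=\Big\{f\in\Hol(\C_+)\colon\sup_{z\in\Gamma_M}\ee^{M\abs z}\abs{f(z)}<\infty\text{ for every }M\ge1\Big\}.
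\]
Each element of $\Aff$ maps each $\Gamma_M$ into some $\Gamma_{M'}$, so $W$ is invariant.

\begin{lem}\label{lem:W}
The following hold:
\begin{enumerate}
\item[(i)] $W\ne\{0\}$, and $W\cap\Ac_{s,k}=\{0\}$ whenever $s+2k\ge0$;
\item[(ii)] every non-zero element of $\Rc$ acts bijectively on $W$;
\item[(iii)] $W$ is an injective $\Rc$-module.
\end{enumerate}
\end{lem}

The proof of (ii) is a convergent version of the Mal'cev--Neumann inversion of series over an ordered group. The counting argument in (iii) is due to Tamari~\cite{Tamari}.

\begin{proof}
(i) Set $f_0(z)=\exp\big(iz(\log z+i)^2\big)$. For $z=r\ee^{i\theta}$,
\[
-\frac{\log\abs{f_0(z)}}r=\big(\log^2r-(\theta+1)^2\big)\sin\theta+2(\theta+1)\log r\cos\theta.
\]
For large $r$, this is at least $\log r$ when $0<\theta\le\pi/3$. For every $\varepsilon>0$, it also tends to $+\infty$ uniformly for $\pi/3\le\theta\le\pi-\varepsilon$. Hence $f_0\in W$.

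Now take $f\in W\cap\Ac_{s,k}$. On the half-plane $\Im z\ge1$ the function $f^{(k)}$ is bounded, hence so is $g=z^{-k}f$. For $\kappa>0$, the function $\ee^{-i\kappa(z-i)}g(z)$ has exponential type, and is bounded on the line $\Im z=1$ and on the ray $i[1,\infty)$. Apply the Phragm\'en--Lindel\"of principle in the two quadrants, and then in the half-plane. It shows that this function is bounded by $\sup\abs g$. Letting $\kappa\to\infty$, we get $f=0$.

(ii) A non-zero element of $\Rc$ acts as $f\mapsto\sum_{j=0}^lc_jf\circ\phi_j$, with $c_j\ne0$ and distinct $\phi_j$. Order the mappings $az+b$ lexicographically by $(a,b)$, and let $\phi_0$ be the least of the $\phi_j$. For $j\ge1$ write $\phi_j=\phi_0\circ\psi_j$. Then $\psi_j(z)=a_jz+b_j$, where either $a_j>1$, or $a_j=1$ and $b_j>0$. It suffices to invert $I-A$ on $W$, where $Af=\sum_{j\ge1}c'_jf\circ\psi_j$ and $c'_j=-c_j/c_0$.

Fix $M$. Choose $M'\ge M+1$ so large that, with $t=(M'-M)/M$, all the numbers $(a_j-1)t+b_j$ are at least some $\eta>0$. The set
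\[
\Gamma=\{z\colon\Im z\ge1/M,\ \ell_{M'}(z)\ge t\}
\]
satisfies $\Gamma_M\subseteq\Gamma\subseteq\Gamma_{M'}$. On $\Gamma$ we have $\ell_{M'}\circ\psi_j=a_j\ell_{M'}+b_j\ge\ell_{M'}+\eta$, so that $\psi_j(\Gamma)\subseteq\Gamma$. Take $f\in W$. For every $\kappa>0$ there is $C_\kappa$ such that $\abs f\le C_\kappa\ee^{-\kappa\ell_{M'}}$ on $\Gamma$, and then
\[
\abs{A^kf}\le C_\kappa\Big(\ee^{-\kappa\eta}\sum_j\abs{c'_j}\Big)^k\ee^{-\kappa\ell_{M'}}\qquad\text{on }\Gamma.
\]
On $\Gamma_M$ we have $\ell_{M'}(z)\ge\ell_M(z)+\Im z\ge\abs z/(M+1)$. As $\kappa$ and $M$ are arbitrary, $\sum_kA^kf$ converges in $\Hol(\C_+)$ to an element of $W$. This series gives a two-sided inverse of $I-A$.

(iii) First, given $a,b\in\Rc$ with $a\ne0$, there are $c,d\in\Rc$ with $d\ne0$ and $ca=db$. Indeed, let $\Sigma$ be the union of the supports of $a$ and $b$. By amenability, there is a finite set $\Phi\subseteq\Aff$ with $\#(\Phi\Sigma)<2\,\#\Phi$. Counting dimensions, we find $(c,d)\ne(0,0)$, both supported in $\Phi$, with $ca=db$. If $d=0$, then $c\ne0$ and $ca=0$, which contradicts (i) and (ii).

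We now check Baer's criterion. Let $\psi$ be a homomorphism of a non-zero left ideal $\mathfrak a$ into $W$. Take a non-zero $a\in\mathfrak a$, and $w\in W$ with $aw=\psi(a)$. For $b\in\mathfrak a$ and $c,d$ as above, $d\psi(b)=c\psi(a)=caw=dbw$. By (ii), $\psi(b)=bw$, so $\psi$ extends to $\Rc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:counter}]
Fix $m$ with $t=s+2m>0$, and take $v\in\widehat\Dc_s$ with $\partial_z^mv=(z+i)^{-t}$. For $\phi\in\Aff$, the function $\partial_z^mU_s(\phi)v$ is a non-zero multiple of $(z-\overline{\phi(i)})^{-t}$. These functions are linearly independent, since the points $\phi(i)$ are distinct. So $\Rc v$ is a free module. By Lemma~\ref{lem:W}, there is an $\Rc$-linear mapping $T\colon\widehat\Dc_s\to W$ with $Tv\ne0$. We regard $T$ as defined on $\Dc_s$, and set
\[
H=\{f+Tf\colon f\in\Dc_s\},\qquad\norm{f+Tf}_H=\norm f_{\Dc_s}.
\]
The mapping $f\mapsto f+Tf$ commutes with $U_s$, and is one-to-one since $W\cap\Dc_s=\{0\}$. If $H\subseteq\Ac_{s,k}$, where we may assume $k\ge m$, then $Tv\in W\cap\Ac_{s,k}=\{0\}$, which is false. By Corollary~\ref{cor:half}, $H$ is not decent.
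\end{proof}

\section{M\"obius-Invariant Spaces}\label{sec:aut}

Here $n\ge0$ is arbitrary. A weighted composition with the Cayley transform identifies $\Hol(\Uc)$ with the space of holomorphic functions on the unit ball of $\C^{n+1}$. Under this identification, the rotations of the ball act through $\widetilde U_s$ by composition, up to unimodular constants (cf.~\cite[Section 6]{CP}).

\begin{teo}\label{teo:aut}
Take $s\in\R$, and let $H$ be a non-trivial semi-Hilbert space of holomorphic functions on $\Uc$ whose null space is not dense in $\Hol(\Uc)$. Assume that $\widetilde U_s$ induces a bounded (resp.\ isometric) representation of $\widetilde\Aut$ in $H$. Then either $s\ge0$ and $H=\Ac_s$, or $s\in-\N$ and $H=\Dc_s+\Pc^{1-s}$, with an equivalent (resp.\ proportional) seminorm.
\end{teo}

In the second case the seminorm is that of $\Dc_s$, extended by $0$ on $\Pc^{1-s}$. Both cases occur, by~\cite[Theorems 3.3, 4.3, and 5.3]{CP}.

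\begin{proof}
By Proposition~\ref{prop:known}~(ii), the closure of $N=N_H$ has finite dimension. So $N$ is closed, and equals $\{0\}$ or (if $s\in-\N$) $\Pc^{1-s}$. Theorem~\ref{teo:circ}, applied on the ball, gives $S_H=N$. Hence Theorem~\ref{teo:main} applies.

If $H$ is of type I, it is a finite-dimensional $\widetilde U_s$-invariant space larger than $N$. Then $N=\{0\}$ and $\Pc^{1-s}=H\subseteq\Qc_{-s}$, so that $s=0$ and $H=\Ac_0$. If $H$ is of type II, Proposition~\ref{prop:types} gives $\Qc_{\le-s}\subseteq S_H=N$, so that $H=\Dc_s+N$. In this case $N=\{0\}$ forces $s>0$ and $H=\Ac_s$.
\end{proof}

Some assumption on the null space is necessary. For $s=0$, a counterexample on $\D$ is the span of the linearly independent functions $\ee^\phi$, $\phi\in\Aut(\D)$, with the seminorm $\abs{\sum_\phi c_\phi}$ at $\sum_\phi c_\phi\ee^\phi$.

The next corollary answers a question of~\cite[Section 1]{CP} and a question of~\cite[Section 1]{Survey}.

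\begin{cor}
If $s\in-\N$, then $\Dc_s+\Pc^{1-s}$ has no proper, complete, dense, $\widetilde U_s$-invariant subspace. The constants have no M\"obius-invariant algebraic complement in the Dirichlet space of $\D$, nor in the Bloch space.
\end{cor}

\begin{proof}
A complete dense invariant subspace has infinite dimension and satisfies the assumptions of Theorem~\ref{teo:aut}, so it is the whole space. The Dirichlet space is the case $n=s=0$. An invariant complement in the Bloch space would meet the Dirichlet space in an invariant complement.
\end{proof}

For complete spaces, the same method applies to the theorem of Rubel and Timoney.

\begin{cor}
Let $X$ be a semi-Banach space of holomorphic functions on $\D$ on which $\Aut(\D)$ acts boundedly by composition. If $N_X$ is not dense in $\Hol(\D)$, then $X$ embeds continuously in the Bloch space, endowed with its usual seminorm.
\end{cor}

\begin{proof}
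By Proposition~\ref{prop:known}~(ii), $N_X$ consists of constants. Lemma~\ref{lem:hump}, with $p(f)=\sup_{\abs z\le1/2}\abs{f'(z)}$, gives $S_X\ne\Hol(\D)$. So $S_X$ also consists of constants, and $\abs{f'(0)}\le C\norm f_X$. It remains to apply this inequality to the $f\circ\phi$, $\phi\in\Aut(\D)$.
\end{proof}

\section{Appendix: Domains of Higher Rank}\label{sec:app}

In this appendix,
\[
D=\{(\zeta,z)\in\C^n\times\C^m\colon\Im z-\Phi(\zeta)\in\Omega\}
\]
is an irreducible symmetric Siegel domain of rank at least $2$. We let its affine group act by $U(\phi)f=(f\circ\phi^{-1})\abs{J\phi^{-1}}^{\tau}$, for a fixed $\tau\in\R$.

\begin{teo}\label{teo:rank}
Let $H$ be a semi-Hilbert space of holomorphic functions on $D$ whose null space is closed in $\Hol(D)$. If $U$ induces a bounded representation of $\Aff(D)$ in $H$, then $H$ is strongly decent and saturated.
\end{teo}

We recall three known facts.

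(A) The group $\Aff(D)$ is the semi-direct product of the nilpotent group $\Nc=\C^n\times\R^m$, with centre $Z=\R^m$, and the group of linear automorphisms of $D$. The latter contains a connected, non-compact, simple Lie group $L$ which acts irreducibly on $\R^m$, as the commutator subgroup of the identity component of the linear group of $\Omega$ (cf.~\cite[Chapter V]{Satake}). Thus $L$ fixes no non-zero vector of $\R^m$. It fixes no non-zero $\zeta\in\C^n$ either, since it would fix $\Phi(\zeta)\ne0$.

(B) Every closed invariant subspace of $\Hol(D)$ is the common kernel of a family of right convolutions with distributions on $\Nc$ supported at the identity~\cite[Corollary 7.3]{CP}. Since the enveloping algebra of $\Nc$ is noetherian, finitely many such operators $I_1,\dots,I_l$ suffice. They are differential operators which commute with the action of $\Nc$. For $f\in\Hol(D)$, the function $I_jf$ is real analytic, and holomorphic in $z$. It is therefore constant if it is constant on one $\Nc$-orbit.

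(C) If $L$ acts linearly on a finite-dimensional real vector space, then every finite invariant measure on the associated projective space is supported on the fixed points~\cite{Furstenberg}.

\textsc{Step II} below adapts to bounded representations the usual proof of relative property (T) for semi-direct products (cf.~\cite[Section 1.4]{BHV}).

\begin{proof}[Proof of Theorem~\ref{teo:rank}]
Write $N=N_H$ and $S=S_H$. We have to show that $S=N$.

\textsc{Step I.} We prove that $S/N$ has finite dimension. Let $I_1,\dots,I_l$ define $N$ as in (B). Take a continuous homomorphism $\gamma\colon\T\to L$ and a $\gamma$-invariant compact set $K\subseteq D$ with non-empty interior. By (B), the seminorm $p(f)=\inf_{u\in N}\sup_K\abs{f-u}$ vanishes only on $N$. By Lemma~\ref{lem:hump}, $S/N$ is then the sum of finitely many weight spaces of $\gamma$.

The complexified Lie algebra $\mathfrak n$ of $\Nc$ acts on $\Hol(D)$ and preserves $N$ and $S$. A vector of $\mathfrak n$ with non-zero weight under $\gamma$ shifts weights, so it is nilpotent on $S/N$. As $\gamma$ varies, these vectors span an $L$-invariant subspace of $\mathfrak n$. On an invariant complement, every circle subgroup of $L$ acts trivially. Since $L$ is simple and contains a circle, $L$ acts trivially on this complement, which is therefore zero by (A).

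So there are a basis $\xi_1,\dots,\xi_r$ of $\mathfrak n$ and $k\in\N$ such that $\xi_i^kS\subseteq N$ for every $i$. Fix $w\in D$. Suppose that $f\in S$ satisfies the finitely many conditions
\[
(I_j\xi_1^{a_1}\cdots\xi_r^{a_r}f)(w)=0\qquad(1\le j\le l,\ 0\le a_i<k).
\]
Then the same equalities hold for all exponents. By the Poincar\'e--Birkhoff--Witt theorem and analyticity, each $I_jf$ vanishes on $\Nc w$, so that $f\in N$. Hence $\dim S/N<\infty$.

\textsc{Step II.} We find finitely many $g_i\in L$ such that $\sum_i(U(g_i)-I)\widehat H$ has finite codimension in $\widehat H$. By \textsc{step I}, we may replace $\widehat H$ with the Hilbert space $X=H/(H\cap S)$, which embeds continuously in $\Hol(D)/S$. We may assume that $\Nc$ acts unitarily on $X$. This action is weakly continuous, hence continuous, because the functionals coming from $\Hol(D)/S$ are dense in $X'$.

Consider the spaces of fixed vectors $X^\Nc\subseteq X^Z\subseteq X$, which are $L$-invariant. The operators which define $S$ as in (B) map the elements of $X^\Nc$ to constants. So $X^\Nc$ has finite dimension. Let $(Y,A)$ be either $(X/X^Z,Z)$ or $(X^Z/X^\Nc,\Nc/Z)$. In both cases the vector group $A$ acts unitarily on $Y$ with no non-zero fixed vector. It suffices to show that $Y=\sum_i(U(g_i)-I)Y$ for finitely many $g_i\in L$.

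Suppose not. Set $\pi(g)=U(g^{-1})^*$ on $Y$ and $C=\sup_{g\in L}\norm{\pi(g)}$. By duality, there is a net of unit vectors $y_\nu$ such that $\pi(g)y_\nu-y_\nu\to0$ for every $g\in L$. The spectral measure of $A$ on $Y$ does not charge $0\in A^*$. Let $P$ be its image on the projective space of $A^*$. Since $\pi=U$ on $A$, we have $\pi(g)P(\psi)=P(\psi\circ g^{-1})\pi(g)$ for continuous $\psi$. Passing to a subnet, the probability measures $\langle P(\,\cdot\,)y_\nu\vert y_\nu\rangle$ converge weakly to some $\mu$, and
\[
\int\abs{\psi\circ g^{-1}}^2\,\dd\mu=\lim_\nu\norm{P(\psi\circ g^{-1})\pi(g)y_\nu}^2=\lim_\nu\norm{\pi(g)P(\psi)y_\nu}^2\le C^2\int\abs\psi^2\,\dd\mu.
\]
Thus $g_*\mu\le C^2\mu$ for every $g\in L$. The least upper bound of the $g_*\mu$ is then a non-zero, finite, $L$-invariant measure. By (C), $L$ preserves a line in $A^*$. Being simple, it then fixes a non-zero vector of $A^*$, hence one of $A$. This contradicts (A).

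\textsc{Step III.} Suppose that $S\ne N$. Choose an $L$-invariant space $V$ with $N\subseteq V\subsetneq S$ such that $M=S/V$ is irreducible. By \textsc{step I}, $V$ is closed and $M$ has finite dimension. Let $\mathfrak a$ be the annihilator of $M$ in the group algebra $\C[L]$, and let $T\colon\widehat H\to\Hol(D)/V$ be the canonical mapping. For $a\in\mathfrak a$ we have $U(a)S\subseteq V$, so $TU(a)$ factors through $\Hol(D)/S$ and is continuous. We shall show that $T$ is continuous. By Lemma~\ref{lem:sep}, this gives the contradiction $S\subseteq V$.

If $L$ acts trivially on $M$, then $g_i-1\in\mathfrak a$ for the $g_i$ of \textsc{step II}. The space $\sum_i(U(g_i)-I)\widehat H$ is the range of a bounded operator and has finite codimension, so it is closed. By the open mapping theorem $T$ is continuous on it, hence on $\widehat H$.

Otherwise, the image of the non-compact simple group $L$ in $\mathrm{End}(M)$ is unbounded. By Burnside's theorem, $\mathrm{End}(M)=\C[L]/\mathfrak a$. The $\ell^1$ norm of $\C[L]$ induces a submultiplicative seminorm on this algebra, for which the image of $L$ is bounded. So this seminorm is not a norm. Its null space is a two-sided ideal of a simple algebra, so the seminorm is identically zero. Hence there is $a\in\mathfrak a$ with $\norm{1-a}_{\ell^1}$ as small as we please. Then $U(a)$ is invertible on $\widehat H$, and $T$ is continuous.
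\end{proof}

\end{document}
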